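\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newenvironment{para}[1]%
{\par\medskip\refstepcounter{lemma}\noindent\textbf{\thelemma\ #1}\ \ignorespaces}%
{\par\medskip}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Pop}{\mathcal{P}}
\newcommand{\KL}{K\!L}
\newcommand{\KP}{K\!P}
\newcommand{\eps}{\varepsilon}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Characteristic numbers of cusps and triple contacts,
computed on the universal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kock's differential equations for the characteristic
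numbers of rational curves in $\P^2$ or $\P^1\times\P^1$ having a cusp or a
prescribed triple contact. The computation takes place on the universal curve
over the stack of unpointed stable maps, where two divisor relations give the
equations in their final form. Modified psi classes, diagonal classes,
topological recursion and descendant potentials are not needed. We also correct
one formula for irreducible curves on the quadric.
\end{abstract}

\section*{Introduction}

The cuspidal rational plane curves through general points were counted by
Pandharipande~\cite{P}. With tangency and flag conditions, the problem was solved
by Ernstr\"om-Kennedy~\cite{EK} on a space of stable lifts. Kock~\cite{K} then
condensed the answer into three differential equations, restated in
Proposition~\ref{main} below, and found their analogues for $\P^1\times\P^1$ and
for triple contacts. Nguyen~\cite{N} later gave recursions in any projective
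space. These take as input the numbers of curves with a chosen node and of pairs
of curves meeting twice.

Kock's is the simplest derivation known to us. It works on stacks with one mark
for each condition. From Graber-Kock-Pandharipande~\cite{GKP} and from~\cite{K2}
it takes the calculus of modified psi classes and diagonal classes, the tangency
quantum potential, and topological recursion. It adds two families of enriched
potentials and a recursion for squares of psi classes. The results are then
converted to enumerative variables and simplified by means of the recursions for
nodal curves.

Two observations make it possible to do without this theory. First, the
conditions are classes on the stack of \emph{unpointed} maps, so they can all be
imposed at once by an exponential. Each branch of a node multiplies this
exponential by one fixed class $\phi$ of the surface, and so does a cusp. This
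replaces the combinatorics of marks. Second, the class of a cusp at a given point
or on a given line is, apart from known terms, $\psi$ times the flag or tangency
condition. It is therefore enough to multiply a divisor relation for $\psi$ by
the condition itself. No change of variables occurs, and no recursion for nodal
curves is used. The only results we quote are the basic properties of stable maps
and Kleiman's transversality theorem, both stated in~\ref{stack}.

Several ingredients are known, although we include their proofs.
Lemma~\ref{psi} is due to Pandharipande~\cite[2.1.2, 2.2.2]{P}. Our proof of it
is the usual ruled surface computation, for which see also de
Jong-Starr~\cite{dJS} and Ran~\cite{R}. Vakil~\cite{V} used such relations to
obtain recursions for nodal curves. The cusp class is the one in~\cite{K} and
goes back to Diaz-Harris~\cite{DH}. We read it as an Euler class minus the nodes,
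as do Zinger~\cite{Z} and Biswas-D'Mello-Mukherjee-Pingali~\cite{BDMP}. The last
paper, which treats point conditions only, is the closest to this one in method.
The pairing in~\ref{pairing} is a coordinate-free form of the deformed metric
of~\cite{K2}, and the removal of false tangencies at the cusp follows
\cite{K} and~\cite{N}.

The proof for plane cusps is complete at the end of Section~\ref{Sec:P2}.
Sections~\ref{Sec:quadric} and~\ref{Sec:flex} obtain the other enumerative
equations of~\cite{K} in the same way. References to~\cite{K} and~\cite{P} use
the numbering of the arXiv versions.

\section{Preliminaries}

\begin{para}{The surface.}
We work over $\mathbb C$, with rational cohomology. The surface $X$ is the plane
$\P^2$ or the quadric $\P^1\times\P^1$. Let $h$ be the class of a line, resp.\ of
a $(1,1)$-curve, and $p$ the class of a point. Then $h^2=\eps p$, with $\eps=1$
for the plane and $\eps=2$ for the quadric.
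\end{para}

\begin{para}{The universal curve.}\label{stack}
Let $M$ be the disjoint union of the stacks $\overline M_{0,0}(X,\beta)$,
$\beta\ne0$. Let $\pi:U\to M$ be the universal curve and $\mu:U\to X$ the
universal map. Write $\omega$ for the dualising sheaf of $\pi$, put
$\psi=c_1(\omega)$ and $d=h\cdot\beta$, and let $N\subset U$ be the locus of
nodes. Pull-backs from $X$ and $M$ are usually not indicated.

We use the following standard facts~\cite{BM,FP}. In each degree $M$ and $U$ are
smooth proper Deligne-Mumford stacks, and $U$ is the stack of one-pointed stable
maps. The smoothing parameters of the nodes of a curve are part of a coordinate
system on $M$. The stack of maps with a chosen node and an ordering of its two
sides is
\[
\Delta=U\times_XU ,
\]
a double cover of $N$. The map $\mu$ is smooth, by homogeneity.

The differential along the fibres is a section $\dd\mu$ of $T_X\otimes\omega$.
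Near a node with smoothing parameter $t=t_1t_2$, the sheaf $\omega^{-1}$ is
generated by the vector field
\begin{equation}\label{field}
t_1\,\partial/\partial t_1-t_2\,\partial/\partial t_2 .
\end{equation}

We also use Kleiman's theorem~\cite{Kl}: if $W$ is reduced of pure dimension $k$
and maps to a homogeneous space, then the preimage of a general translate of a
smooth subvariety of codimension $k$ is finite and reduced, and avoids any given
nowhere dense closed subset of $W$.
\end{para}

\begin{para}{The conditions and their potential.}
We say that a map $f:C\to X$ meets, at $y\in C$,
\begin{itemize}\setlength{\itemsep}{0pt}
\item the \emph{point condition} $P$, if $f(y)=P$;
\item the \emph{tangency condition} $L\in|h|$, if $f(y)\in L$ and $\dd f_y$ has
image in $T_L$;
\item the \emph{flag condition} $(P,\ell)\in\P(T_X)$, if $f(y)=P$ and $\dd f_y$
has image in $\ell$.
\end{itemize}
The case $\dd f_y=0$ is allowed here. Put
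\[
\theta=h(h+\psi),\qquad
\Omega=\pi_*p,\qquad \Theta=\pi_*\theta,\qquad \Xi=\pi_*(p\psi),
\]
and define, for a class $\alpha$ on $U$,
\[
E=\exp(ds+u\Omega+v\Theta+w\Xi),\qquad G=\int_ME,\qquad
\br{\alpha}=\int_U\alpha E .
\]
On the quadric, in bi-degree $(d_1,d_2)$, read $d_1u_1+d_2u_2$ for $ds$ and
$\partial_{u_1}+\partial_{u_2}$ for $\partial_s$. With subscripts for
derivatives, $\br{\theta}=G_v$ and $\br{p\psi}=G_w$.
\end{para}

\begin{lemma}\label{count}
Let $S$ be a reduced closed substack of $M$ or $U$, of pure dimension $a+b+2c$.
Suppose that at its generic points the source is irreducible and $\dd f$ has at
most simple zeros. Fix $a$ point, $b$ tangency and $c$ flag conditions, all
general. Then $\int_S\Omega^a\Theta^b\Xi^c$ is the number of members of $S$
together with points $y_i$ at which they meet the conditions, each solution
having weight $1/|\mathrm{Aut}|$. The solutions lie over any given dense open
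subset of $S$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset U\times_X\P(T_X)$ be the divisor of pairs $(y,\ell)$ where
$\omega^{-1}\to T_X\to T_X/\ell$ vanishes. A point condition is pulled back to
$U$ from $X$. A tangency or flag condition is pulled back to $\Lambda$ from
$\P(T_X)$, where it is the curve of tangent directions of $L$, or a point. Along
that curve $T_X/\ell$ is the normal bundle of $L$, so the resulting classes on
$U$ are $p$, $\theta$ and $p\psi$. Hence the integral is the degree of the
pull-back of all the conditions to the fibre product $W$, over $M$, of $S$ with
$a$ copies of $U$ and $b+c$ copies of $\Lambda$.

Over any one point of $M$, the images of $U$ in $X$ and of $\Lambda$ in
$\P(T_X)$ are curves. A dimension count therefore excludes solutions over any
given nowhere dense closed subset of $S$. Away from a suitable such subset, $U$
and $\Lambda$ are flat over $S$ with reduced fibres: a fibre of $\Lambda$ is the
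curve of tangent directions of $f$, together with one pencil of directions for
each simple zero of $\dd f$. So $W$ is reduced there. The conditions lie in $X$
and in the open orbit of $\P(T_X)$, and Kleiman's theorem applies.
\end{proof}

For birational $f$ the same dimension count shows that no condition is met at two
points, so the $y_i$ are determined by $f$. The case $S=M$ says that $G$ is the
characteristic number potential of~\cite{GKP} and~\cite{K}.

\section{Multiplying a condition by $\psi$}

\begin{para}{A pairing.}\label{pairing}
Let $A=\int_M\xi E$ for a class $\xi$ on $M$, and put $\nabla A=\mu_*(\xi E)$.
Pairing this class with $1$, with divisors and with $p$, we find
\[
\nabla A=A_u+A_sh\quad\text{(plane)},\qquad
\nabla A=A_u+A_{u_1}T_2+A_{u_2}T_1\quad\text{(quadric)},
\]
where $T_1,T_2$ are the point classes of the two factors. For a class $\gamma$ on
$X$, define
\[
\phi=\exp(vh+wp),\qquad (A,B)_\gamma=\int_X\gamma\,\phi^2\,\nabla A\,\nabla B,
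\qquad (A,B)=(A,B)_1 .
\]
Kock's operators are $\Lop=\partial_s+2\eps v\,\partial_u$ and
$\Pop=2v\,\partial_s+(2\eps v^2+2w)\partial_u$. Since
$\phi^2=1+2vh+(2\eps v^2+2w)p$, we have
\begin{equation}\label{explicit}
\begin{gathered}
(A,B)_p=A_uB_u,\qquad (A,B)_h=A_sB_u+A_u\cdot\Lop B,\\
(A,B)=A_s\cdot\Lop B+A_u\cdot\Pop B\quad\text{(plane)}.
\end{gathered}
\end{equation}
\end{para}

On $\Delta$, classes from $X$ are evaluated at the node, and $E$ refers to the
whole curve. One or two primes indicate a class of $M$ evaluated on the first or
second side. Let $q:C'\to\Delta$ be the family of first sides and $j:C'\to U$ the
natural map.

\begin{lemma}\label{glue}
Let $\gamma_0,\gamma$ be classes on $X$.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[\rm(i)] If $\alpha=\gamma_0+\gamma\psi$, then
$q_*j^*\alpha=(\pi_*\alpha)'+\gamma$.
\item[\rm(ii)] If $A=\int_M\xi E$ and $B=\int_M\zeta E$, then
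$\int_\Delta\gamma\,\xi'\zeta''E=(A,B)_\gamma$.
\end{enumerate}
In particular $\br{\gamma N}=\frac12(G,G)_\gamma$.
\end{lemma}

\begin{proof}
The sheaf $j^*\omega$ is the dualising sheaf of $C'$ twisted by the chosen node,
and the twist contributes $\gamma$. Stabilising $C'$ contracts at most a constant
component with two nodes, and the dualising sheaf pulls back under this
contraction. This proves (i). Applied on both sides to $p$, $\theta$ and $p\psi$,
it gives $E=E'E''\phi^2$. Pushing forward from $U\times_XU$ to $X$ gives~(ii).
\end{proof}

\begin{lemma}\label{psi}
We have $\ d^2\psi=\eps\Omega-2dh+j_*(d''^{\,2})\ $ and
$\ \pi_*(\psi^2)=-\pi_*N$.
\end{lemma}

\begin{proof}
As $\pi^*$ is injective, both are identities of divisor classes on $U$. So we may
delete from $U$ the locus $N$ and the curves with several nodes. Pull the
universal curve back to what remains, and call the projection $r$ and the
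diagonal section $\sigma$. The reducible fibres lie over $j(C')$, with $\sigma$
on the first side.

Let $D$ be a divisor class on this family, of degree $0$ on the fibres and of
degree $m$ on a second side. Add to $D$ the divisors swept out by the second
sides, each with its coefficient $m$. The sum has degree $0$ on every component
of every fibre, so it is a pull-back, the genus being zero. Its product with $D$
is thus killed by $r_*$, which means that
\[
r_*(D^2)=-j_*(m^2).
\]
Recall that $r_*(\sigma^2)=-\psi$. For $D=h-d\sigma$ we have $m=d''$, and the
left side is $\eps\Omega-2dh-d^2\psi$. For $D=c_1(\omega_r)+2\sigma$ we have
$m=-1$, and the two sides are $\pi^*\pi_*(\psi^2)$ and $-\pi^*\pi_*N$.
\end{proof}

\begin{prop}\label{key}
We have
\begin{align}
\br{p\psi^2-pN}_{ss}&=\eps G_{wu}+(G_w,G_{ss})-(G_s,G_s)_p,\label{keyp}\\
\br{\theta\psi-hN}_{ss}&=\eps G_{vu}-2\eps G_{ws}+(G_v,G_{ss})-(G_s,G_s)_h,
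\label{keyh}\\
\br{\psi^2-N}&=-(G,G).\label{key1}
\end{align}
\end{prop}

\begin{proof}
Let $\alpha=\gamma_0+\gamma\psi$ and $A=\br\alpha$. Multiply the first relation of
Lemma~\ref{psi} by $\alpha E$ and integrate. By Lemma~\ref{glue},
\[
\br{\alpha\psi}_{ss}=\eps A_u-2\br{h\alpha}_s+(A,G_{ss})+(G,G_{ss})_\gamma .
\]
Differentiating $\br{\gamma N}=\frac12(G,G)_\gamma$ twice gives
\begin{equation}\label{Nss}
\br{\gamma N}_{ss}=(G_s,G_s)_\gamma+(G,G_{ss})_\gamma .
\end{equation}
Subtract. The flag condition $\alpha=p\psi$ gives (\ref{keyp}), and the tangency
condition $\alpha=\theta$ gives (\ref{keyh}). By the second relation of
Lemma~\ref{psi}, $\br{\psi^2-N}=-2\br N$, which is (\ref{key1}).
\end{proof}

\section{Cuspidal curves in $\P^2$}\label{Sec:P2}

\begin{para}{Moving jets.}\label{jets}
Let $f:C\to X$ be a stable map and $D$ an effective divisor on one component
$C_0$, away from the nodes. Suppose that both summands of $f^*T_X|_{C_0}$ have
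degree at least $\deg D-1$. As $C$ is a tree and $T_X$ is globally generated,
$H^1(C,f^*T_X(-D))=0$. Hence \emph{the restriction of $f$ to $D$ can be deformed
freely, with $C$ and $D$ fixed}. In the plane the summands have degree at least
$\deg f|_{C_0}$, by the Euler sequence. On the quadric their degrees are twice
the two degrees of $f|_{C_0}$.
\end{para}

\begin{para}{The cusp potentials.}\label{cuspdef}
Now let $X=\P^2$. Let $Z\subset U$ be the closure of the locus of pairs $(f,x)$
with irreducible source and $\dd f_x=0$. For $d\ge3$, apply \ref{jets} with
$D=4x$ and $D=2x+2y$: a general member of $Z$ has an ordinary cusp at $x$ and no
other critical point, and in particular it is birational. For $d=1$ the locus is
empty. For $d=2$ its general member is a double cover of a line with a marked
ramification point, and we retain these maps, as does~\cite{K}.

Let $C_d(a,b,c)$ be the number of members of $Z$ of degree $d$ that meet $a$
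point, $b$ tangency and $c$ flag conditions \emph{at points other than $x$},
counted as in Lemma~\ref{count}. It is zero by convention unless
$a+b+2c=3d-2$. Put
\[
K=\sum_{d>0}\exp(ds)\sum_{a,b,c}
\frac{u^a}{a!}\frac{v^b}{b!}\frac{w^c}{c!}\,C_d(a,b,c).
\]
Define $\KL$ and $\KP$ likewise, with one or two conditions fewer, requiring
$f(x)$ to lie on a general line or at a general point.
\end{para}

\begin{lemma}\label{class}
The class of $Z$ is $3\theta+\psi^2-N$.
\end{lemma}

\begin{proof}
Since $c_2(T_X\otimes\omega)=3\theta+\psi^2$, we must show that the zero cycle of
$\dd\mu$ is $Z+N$. At a smooth point $x$ of a non-contracted component,
\ref{jets} with $D=2x$ shows that $\dd\mu$ is transverse to the zero section,
even with the pointed source held fixed. These zeros thus form a reduced locus
of codimension~$2$ with no component in the boundary, and its closure is $Z$. At
a node, (\ref{field}) gives
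$\dd\mu=t_1\,\partial\mu/\partial t_1-t_2\,\partial\mu/\partial t_2$. This cuts
out $N=\{t_1=t_2=0\}$ transversally wherever the two branches have independent
tangent vectors, as they do generically. Finally, a contracted component carries
at least three nodes, so it occurs only in codimension at least $3$.
\end{proof}

\begin{prop}[Kock {\cite[3.9]{K}}]\label{main}
The potentials $\KP$, $\KL$ and $K$ satisfy, and are determined by, the equations
\begin{align*}
\KP_{ss}&=G_{wu}-G_{us}^2
 +\big(G_{ws}\cdot\Lop G_{ss}+G_{wu}\cdot\Pop G_{ss}\big),\\[4pt]
\KL_{ss}&=G_{vu}+2G_{wss}-v\KP_{ss}-2G_{ws}-G_{us}G_{ss}-G_{us}\cdot\Lop G_s\\
 &\qquad+\big(G_{vs}\cdot\Lop G_{ss}+G_{vu}\cdot\Pop G_{ss}\big),\\[4pt]
K&=3G_v-v\KL-(\tfrac12v^2+w)\KP-\big(G_s\cdot\Lop G+G_u\cdot\Pop G\big).
\end{align*}
\end{prop}

\begin{proof}
Apply Lemma~\ref{count} to $Z$ and to its parts over a line and over a point.
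These are reduced, by homogeneity, and have class $\gamma Z$ with $\gamma=1,h,p$.
Sort the solutions according to which conditions are met at $x$. A point
condition never is, since that would cost two dimensions instead of one. A
tangency condition met at $x$ says only that $f(x)\in L$, and a flag condition
only that $f(x)=P$. So if $i$ tangency and $k$ flag conditions are met at $x$,
the constraint $\gamma$ on the cusp becomes $\gamma h^ip^k$. In the generating
function this case has weight $v^iw^k/i!\,k!$, so altogether $\gamma$ is replaced
by $\gamma\phi$:
\[
\br{pZ}=\KP,\qquad \br{hZ}=\KL+v\KP,\qquad
\br{Z}=K+v\KL+(\tfrac12v^2+w)\KP .
\]
On the other hand, Lemma~\ref{class} gives $Z=3\theta+(\psi^2-N)$ and
\begin{equation}\label{cut}
pZ=p\psi^2-pN,\qquad hZ=2p\psi+(\theta\psi-hN).
\end{equation}
The three equations are therefore (\ref{keyp}), (\ref{keyh}) and (\ref{key1}),
with the pairings written out by (\ref{explicit}). They determine the potentials
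because $\partial_s$ multiplies the part of degree $d$ by $d\ne0$.
\end{proof}

\begin{example}
For cubics with point conditions only, the equations give
$\frac19(10-20+28)=2$ curves with the cusp at a given point,
$\frac19(36+180-60-108+60)=12$ with the cusp on a given line, and $108-84=24$
with a free cusp. These are the classical numbers.
\end{example}

\section{Cuspidal curves in $\P^1\times\P^1$}\label{Sec:quadric}

\begin{para}{The potentials.}
On the quadric put $Z=c_2(T_X\otimes\omega)-N=2\theta+\psi^2-N$. The potentials
of \cite[4.3]{K} are the integrals over this class with $\Theta-h$ and $\Xi-p$ in
place of $\Theta$ and $\Xi$. That is, $K$, $\KL$ and $\KP$ are
$\br{\gamma\phi^{-1}Z}$ for $\gamma=1,h,p$. With
$\Lop_1=\partial_{u_2}+2v\,\partial_u$ and $\Lop_2=\partial_{u_1}+2v\,\partial_u$,
the last formula of (\ref{explicit}) becomes
\[
(A,B)=A_{u_1}\cdot\Lop_1B+A_{u_2}\cdot\Lop_2B+A_u\cdot\Pop B .
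\]
\end{para}

\begin{prop}[Kock {\cite[4.3]{K}}]\label{quadric}
We have
\begin{align*}
\KP_{ss}&=2G_{wu}-G_{us}^2+(G_w,G_{ss}),\\
\KL_{ss}&=2G_{vu}-4G_{ws}-2v\KP_{ss}+2G_{wss}-(G_s,G_s)_h+(G_v,G_{ss}),\\
K&=2G_v-v\KL-(v^2+w)\KP-(G,G).
\end{align*}
\end{prop}

\begin{proof}
Now $\br{pZ}=\KP$, $\br{hZ}=\KL+2v\KP$ and $\br Z=K+v\KL+(v^2+w)\KP$. The
identities (\ref{cut}) still hold, so Proposition~\ref{key} applies as before.
\end{proof}

These potentials include some reducible curves. Let $R$ be the part of $G$ with
$d_1d_2=0$, which counts covers of a rule. It is written $I+J$ in~\cite{K}.

\begin{prop}\label{irr}
In bi-degrees with $d_1d_2>0$, the potentials of irreducible cuspidal curves are
\[
K^\irr=K,\qquad \KL^\irr=\KL-(R_v-2vR_w,G),\qquad \KP^\irr=\KP-(R_w,G).
\]
\end{prop}

\begin{proof}
The proof of Lemma~\ref{class} applies except when $x$ lies on a component
covering a rule, where $\dd f_x=0$ is a single condition. This gives one more
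locus $Y$ of codimension $2$: generically the curve has one node, the first side
covers a rule, and $x$ is a simple ramification point on it.

To find the multiplicity of $Y$, take a one-parameter smoothing $t=t_1t_2$ and
pull back a coordinate $g$ of the other factor vanishing on the rule. The second
side is transverse to the rule, so $g/t$ restricts on the first side to a function
with just one simple pole. Such a function has no critical point. Hence one
component of $\dd\mu$ is $t$ times a unit near $x$, while the other vanishes
simply along the fibre. So $Z=Z^\irr+Y$, where $Z^\irr$ is the closure of the
irreducible cusp locus. It is empty unless $d_1,d_2\ge2$. By the arguments of
\ref{cuspdef} and~\ref{main}, the irreducible potentials are
$\br{\gamma\phi^{-1}Z^\irr}$.

On covers of bi-degree $(d,0)$ the ramification divisor has class
$\rho=\psi+2T_1$, and symmetrically for $(0,d)$. We have $p\rho=p\psi$,
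$h\rho=\theta$ and $\pi_*\rho=2d-2$. So Lemma~\ref{glue}(ii) gives
\[
\br{pY}=(R_w,G),\qquad\br{hY}=(R_v,G),\qquad\br Y=(2R_s-2R,G).
\]
Since $\phi^{-1}=1-vh+(v^2-w)p$, the last two formulae of the proposition follow.
The first follows from
\begin{equation}\label{euler}
2R_s-2R-vR_v+(v^2-w)R_w=0,
\end{equation}
which we check in bi-degree $(d,0)$. There
$M=\overline M_{0,0}(\P^1,d)\times\P^1$. The first factor has dimension $k=2d-2$
and carries the class $\tau=\pi_*(T_1\psi)$, and $\Omega=dT_2$,
$\Theta=\tau+kT_2$, $\Xi=\tau T_2$. So this part of $R$ is a multiple of
$duv^k+k(v^2+w)v^{k-1}$, which is killed by $k-v\partial_v+(v^2-w)\partial_w$.
\end{proof}

\begin{remark}
In the arXiv version of \cite[4.6]{K} the term $-2vR_w$ is missing. It accounts
for the marked ramification point lying on one of the tangency curves, a case
that has already been removed from $\KL$. In bi-degree $(2,1)$, where all
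irreducible curves are smooth, omitting the term would give
$\KL^\irr=-2v^2(u+2v)$ instead of $0$.
\end{remark}

\section{Curves with a prescribed triple contact}\label{Sec:flex}

\begin{para}{The contact potential.}
Let $V\subset X$ be a general curve of class $\eta=zh$. We consider degrees
$d\ge2$ in the plane and bi-degrees with $d_1d_2>0$ on the quadric. Let
$\Phi\subset U$ be the closure of the locus of pairs $(f,x)$ where $f$ is an
immersion of $\P^1$, not into $V$, having triple contact with $V$ at $x$. By
Lemma~\ref{count}, $F=\br\Phi$ generates the characteristic numbers of such
pairs.
\end{para}

\begin{lemma}\label{flexclass}
We have $\pi_*\Phi=\pi_*\big(\eta(\eta+\psi)(\eta+2\psi)-\eta N\big)$.
\end{lemma}

\begin{proof}
Let $g$ be the pull-back of a local equation of $V$, and $\partial$ a local
generator of $\omega^{-1}$. Then $(g,\partial g,\partial^2g)$ is a section of a
bundle with graded pieces $\mu^*\mathcal O(V)\otimes\omega^i$, $i=0,1,2$, whose
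top Chern class is $\eta(\eta+\psi)(\eta+2\psi)$. On irreducible maps the section
is transverse, by \ref{jets} with $D=3x$. On $N$ it vanishes along the reduced
divisor $N\cap\mu^{-1}V$. At a general point of this divisor both branches are
transverse to $V$. By (\ref{field}), the linear parts of $\partial g$ and
$\partial^2g$ are then $bt_1-ct_2$ and $bt_1+ct_2$ with $bc\ne0$, so the section
is transverse there too.

It remains to see that all other zeros lie over a subset of codimension at least
$3$ in $M$, since such a subset can be deleted. This is true of maps with a
contracted component, and, by transversality, of irreducible maps into $V$. It is
also true of double zeros of $\dd f$ over $V$. Indeed, these impose four
conditions on $U$ by~\ref{jets}; on a cover of a rule they impose two, but lying
in the boundary and over $V$ adds two more.

What is left are the other contacts at smooth points of reducible or non-immersed
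maps. Such maps have codimension at least $1$. For a fixed map, such a contact
imposes at least two conditions on $V$: it does so at each given point, and at
all but finitely many points of a component it either imposes three conditions or
forces $V$ to contain the image of the component. As $V$ is general, the total
codimension is at least $3$.
\end{proof}

\begin{prop}[Kock {\cite[5.5, 5.7]{K}}]
In the degrees considered,
\begin{align*}
F_{ss}=z\Big(&\eps\big((3z-2)G_{wss}+2G_{vu}-4G_{ws}\big)+2(G_v,G_{ss})\\
&+G_sG_{uss}+G_u\cdot\Lop G_{ss}-G_{us}G_{ss}-G_{us}\cdot\Lop G_s\Big).
\end{align*}
\end{prop}

\begin{proof}
The class in Lemma~\ref{flexclass} is
$z\big((3z-2)\eps\,p\psi+2(\theta\psi-hN)+hN\big)$. Apply (\ref{keyh}) and
(\ref{Nss}), and write out the pairings $(\ ,\ )_h$ by (\ref{explicit}).
\end{proof}

Kock's two equations are the cases $\eps=1$, and $\eps=2$ with $z=1$.

\end{document}
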